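\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=violet,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\bz}{\bar z}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[A short proof for ergodic BSDEs under monotonicity]{A short proof of well-posedness for ergodic BSDEs under the Jackson--Liang monotonicity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jackson and Liang showed that an ergodic BSDE with dissipative drift is well posed under a monotonicity condition which allows the driver to grow arbitrarily fast in $z$. We give a short proof of their theorem, with the same gradient bound. Existence comes from a two-point maximum principle for Neumann problems on large balls, applied directly to the given non-smooth driver. Uniqueness comes from two changes of measure with bounded drift. The driver is never truncated or mollified, the equation is never differentiated, and no result from the theory of BSDEs is used.
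\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ergodic BSDEs}
Given a drift $b:\R^d\to\R^d$ and a driver $f:\R^d\times\R^d\to\R$, consider the ergodic backward stochastic differential equation (EBSDE)
\begin{equation}\label{ebsde}
\begin{cases}
dX_t=b(X_t)\,dt+dW_t,\\
dY_t=\big(\lambda-f(X_t,Z_t)\big)\,dt+Z_t\cdot dW_t,
\end{cases}
\end{equation}
in which the constant $\lambda$ is one of the unknowns. One looks for solutions of the form $Y=u(X)$, $Z=v(X)$. The corresponding elliptic equation is
\begin{equation}\label{pde}
\tfrac12\Delta u+b\cdot\nabla u+f(x,\nabla u)=\lambda\quad\text{in }\R^d .
\end{equation}
Jackson and Liang \cite{JL} proved existence and uniqueness for \eqref{ebsde} when $b$ is dissipative and $f=g+h$, where $z\mapsto\partial_xg(x,z)$ is monotone and $h$ is uniformly Lipschitz in $x$. No bound on the growth of $f$ in $z$ is required. This note gives a simpler proof of their result.

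\subsection{Related literature}

\subsubsection{Probabilistic approaches}
The theory starts with Fuhrman, Hu and Tessitore \cite{FHT}, who treated Lipschitz drivers. Debussche, Hu and Tessitore \cite{DHT} relaxed the dissipativity assumption and derived uniqueness of continuous Markovian solutions from a recurrence theorem. Richou \cite{Richou} studied Neumann boundary conditions, and Liang and Zariphopoulou \cite{LZ} allowed quadratic drivers when the drift is sufficiently dissipative.

The proof in \cite{JL} builds on the Lipschitz theory. The driver is truncated and mollified, and the resulting BSDE solution is shown to be a $C^3$ solution of the PDE. Its gradient is then estimated through a system of infinite-horizon BSDEs, and both approximations are removed. Uniqueness is obtained by referring to an adaptation of the argument in \cite{DHT}.

\subsubsection{Analytical approaches}
Bounding a gradient by maximizing a function of two points is a classical idea, due to Kruzhkov \cite{Kruzhkov} and developed by Ishii and Lions \cite{IL} and Barles \cite{Barles}. The closest precedent we know for our estimate is Andrews and Clutterbuck \cite[Section 4]{AC}, where convexity and a Neumann condition keep the maximum away from the boundary. For gradient bounds and vanishing discount in Neumann problems, see Lions \cite{Lions}. Lipschitz estimates on the whole space with a dissipative drift were obtained by Fujita, Ishii and Loreti \cite{FIL} and by Chasseigne, Ley and Nguyen \cite{CLN}, for Hamiltonians of at most linear growth.

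\subsection{Our results}

\subsubsection{The main result}
Theorem \ref{thm:main} contains all the assertions of \cite[Theorem 2.3]{JL}: existence, the bound $M/\delta$ on $v$, classical regularity and uniqueness. The hypothesis in \cite{JL} that $g(\cdot,0)$ and $h(\cdot,0)$ are bounded turns out to be unnecessary.

\subsubsection{Discussion of the monotonicity condition}
Set $F(x,z)=b(x)\cdot z+f(x,z)$ and $K=M/\delta$. Our main observation is that, in the existence proof, dissipativity and monotonicity are needed only through the inequality
\begin{equation}\label{twopoint}
F(x,Ke)\le F(y,Ke)\qquad\text{for all }x\ne y,\quad\text{where } e=\frac{x-y}{|x-y|}.
\end{equation}
For smooth $F$ this is the Bernstein-type condition $z\cdot\partial_xF(x,z)\le0$, imposed on the single sphere $|z|=K$. In the form \eqref{twopoint} it involves no derivatives and no large values of $z$. This is why neither mollification nor truncation is needed.

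\subsubsection{Strategy of the proof}
We solve a discounted version of \eqref{pde} on the ball $B_n$ with a Neumann condition. At a positive maximum of $u(x)-u(y)-K|x-y|$, both gradients equal $Ke$, and \eqref{twopoint} gives a contradiction. The resulting bound $|\nabla u|\le K$ yields a solution on each ball and also lets us send $n\to\infty$. Since the limit is a classical solution, It\^o's formula shows that it solves \eqref{ebsde}.

For uniqueness, we linearize the difference of two solutions and apply Girsanov's theorem, as in \cite{BH,FHT,DHT}. It\^o's isometry then shows that $\lambda=\bar\lambda$ and that $|v-\bar v|^2(X_t)$ has small mean at suitable times. A second change of measure transfers this information to time $1$. It uses a linear shift of the path, a standard device which also appears in \cite[Section 6.1]{DHT}. No recurrence theorem or mixing estimate is required.

\subsection{Organization of the paper}
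Section \ref{sec:main} states the theorem. Sections \ref{sec:existence} and \ref{sec:uniqueness} prove existence and uniqueness. The Appendix states the four textbook facts, (A1)--(A4), that we use.

\subsection{Notation and conventions}
$W$ is a $d$-dimensional Brownian motion on $(\Omega,\sF,\pr)$ with augmented filtration $(\sF_t)$, and $\sE$ is the stochastic exponential. We write $X^x$ for the solution of $dX_t=b(X_t)\,dt+dW_t$ with $X_0=x$. The open ball of radius $R$ about the origin is $B_R$, and $\nu$ is its outer unit normal.

\section{The main result}\label{sec:main}

A \textbf{Markovian solution} of \eqref{ebsde} consists of Borel maps $u:\R^d\to\R$, $v:\R^d\to\R^d$ and a number $\lambda$ such that, for every $x\in\R^d$ and $0\le t\le T<\infty$, almost surely
\[
u(X_T^x)-u(X_t^x)=\int_t^T\big(\lambda-f(X_s^x,v(X_s^x))\big)\,ds+\int_t^Tv(X_s^x)\cdot dW_s .
\]
By (A4), changing $v$ on a Lebesgue null set does not affect this identity. Thus $v$ can be unique only up to such a change.

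\begin{assumption}\label{assump}
The drift $b$ and the driver $f=g+h$ have the following properties.
\begin{enumerate}
\item $b$ is Lipschitz, and for some $\delta>0$ and all $x,y$,
\begin{equation}\label{dissipative}
\big(b(x)-b(y)\big)\cdot(x-y)\le-\delta|x-y|^2 .
\end{equation}
\item $g$ and $h$ are Lipschitz on $\R^d\times B_R$ for every $R>0$.
\item For almost every $(x,z,\bz)$,
\begin{equation}\label{monotone}
\big(\partial_xg(x,z)-\partial_xg(x,\bz)\big)\cdot(z-\bz)\le0 .
\end{equation}
\item $h$ is Lipschitz in $x$, uniformly in $z\in\R^d$.
\end{enumerate}
\end{assumption}

As in \cite{JL}, put
\[
M=\norm{\partial_xg}_{L^\infty(\R^d\times B_1)}+\norm{\partial_xh}_{L^\infty(\R^d\times\R^d)} .
\]
By Fubini's theorem, the first term is a Lipschitz constant for $g(\cdot,z)$ for almost every $z\in B_1$, and hence by continuity for $z=0$. Arguing in the same way for $h$, we have
\begin{equation}\label{lipM}
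|g(x,0)-g(y,0)|+|h(x,z)-h(y,z)|\le M|x-y|\qquad\text{for all }x,y,z .
\end{equation}

\begin{thm}[Jackson--Liang]\label{thm:main}
Let Assumption \ref{assump} hold.
\begin{enumerate}
\item[(i)] Equation \eqref{pde} has a solution $(u,\lambda)\in C^2(\R^d)\times\R$ with $|\nabla u|\le M/\delta$. In particular, $u$ has linear growth and $(u,\nabla u,\lambda)$ is a Markovian solution of \eqref{ebsde}.
\item[(ii)] If $(u,v,\lambda)$ and $(\bar u,\bar v,\bar\lambda)$ are Markovian solutions with $u,\bar u$ of linear growth and $v,\bar v$ bounded, then $\lambda=\bar\lambda$, $v=\bar v$ a.e., and $u-\bar u$ is constant.
\end{enumerate}
Consequently, every Markovian solution in this class solves \eqref{pde} classically and satisfies $v=\nabla u$ a.e.\ and $\norm{v}_{L^\infty}\le M/\delta$.
\end{thm}

\section{Existence}\label{sec:existence}

\subsection{The a-priori estimate}
We first derive \eqref{twopoint} from the hypotheses.

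\begin{lem}\label{lem:twopoint}
If Assumption \ref{assump} holds and $M>0$, then $F(x,z)=b(x)\cdot z+f(x,z)$ satisfies \eqref{twopoint} with $K=M/\delta$.
\end{lem}

\begin{proof}
By \eqref{monotone} and Fubini's theorem, for almost every $(z,\bz)$ the Lipschitz function $G=g(\cdot,z)-g(\cdot,\bz)$ satisfies $(z-\bz)\cdot\nabla G\le0$ a.e. Hence
\[
G\big(y+t(z-\bz)\big)\le G(y)\qquad\text{for all }y\in\R^d,\ t\ge0 .
\]
Since $g$ is continuous, this holds for every $(z,\bz)$. Taking $z=Ke$, $\bz=0$ and $t=|x-y|/K$ gives
\[
g(x,Ke)-g(y,Ke)\le g(x,0)-g(y,0).
\]
Together with \eqref{dissipative} and \eqref{lipM}, this yields
\[
F(x,Ke)-F(y,Ke)\le-\delta K|x-y|+M|x-y|=0 .\qedhere
\]
\end{proof}

For integers $n\ge2$, consider the Neumann problem
\begin{equation}\label{neumann}
\tfrac12\Delta u+F(x,\nabla u)=\frac un\quad\text{in }B_n,\qquad \partial_\nu u=0\quad\text{on }\partial B_n .
\end{equation}

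\begin{lem}[a-priori estimate]\label{lem:apriori}
Let $F$ be any continuous function satisfying \eqref{twopoint} for some $K>0$. If $u\in C^1(\overline{B}_n)\cap C^2(B_n)$ solves \eqref{neumann}, then
\[
|\nabla u|\le K\qquad\text{and}\qquad \frac{|u(0)|}{n}\le\Lambda:=\Big(1+\frac d2\Big)K+\max_{|x|\le1,\,|z|\le K}|F(x,z)| .
\]
\end{lem}

\begin{proof}
Suppose that $u$ is not $K$-Lipschitz. Then
\[
\Phi(x,y)=u(x)-u(y)-K|x-y|
\]
has a positive maximum on $\overline B_n\times\overline B_n$, at some $(x,y)$ with $x\ne y$. Let $e=(x-y)/|x-y|$.

If $x\in\partial B_n$, then $(x-y)\cdot x>0$, so the outer normal derivative of $\Phi(\cdot,y)$ at $x$ is $-Ke\cdot x/n<0$. This is impossible at a maximum. If $y\in\partial B_n$, the outer normal derivative of $\Phi(x,\cdot)$ at $y$ is $Ke\cdot y/n<0$, which is equally impossible. Both points are therefore interior, and
\[
\nabla u(x)=\nabla u(y)=Ke .
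\]
Moreover, $\xi\mapsto\Phi(x+\xi,y+\xi)$ has a local maximum at $\xi=0$, so $\Delta u(x)\le\Delta u(y)$. Subtracting the equations at $x$ and $y$, we reach the contradiction
\[
0<\frac{u(x)-u(y)}{n}\le F(x,Ke)-F(y,Ke)\le0 .
\]
Thus $|\nabla u|\le K$.

For the second bound, average the equation over $B_1$. By the divergence theorem, the average of $\Delta u$ is at most $dK$ in absolute value. The average of $u$ differs from $u(0)$ by at most $K$. Hence $|u(0)|/n\le\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i)}
We need the following standard consequence of the interior estimates for Poisson's equation.

\begin{lem}\label{lem:interior}
Let $F$ be locally Lipschitz and $0<r<R$. Suppose that $u\in C^1(\overline B_R)$ is a weak solution of $\frac12\Delta u+F(x,\nabla u)=\rho u+c$ in $B_R$, with constants $\rho\in[0,1]$ and $c\in\R$. Then $\norm{u}_{C^{2,1/2}(B_r)}$ is bounded in terms of $F$, $r$, $R$ and an upper bound for $|c|+\norm{u}_{C^1(\overline B_R)}$.
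\end{lem}

\begin{proof}
The equation bounds $\Delta u$ in $L^\infty(B_R)$, so (A2) bounds $u$ in $C^{1,1/2}(B_{(r+R)/2})$. Since $F$ is locally Lipschitz, the equation now bounds $\Delta u$ in $C^{0,1/2}(B_{(r+R)/2})$. Apply (A2) again.
\end{proof}

\begin{prop}\label{prop:existence}
Let $F$ be any locally Lipschitz function satisfying \eqref{twopoint} for some $K>0$. Then there are $u\in C^2(\R^d)$ and $\lambda\in\R$ such that
\[
\tfrac12\Delta u+F(x,\nabla u)=\lambda\quad\text{and}\quad|\nabla u|\le K\qquad\text{in }\R^d .
\]
\end{prop}

\begin{proof}
\textit{Step 1 (solving on a ball).} Fix $n\ge2$. Let $S:C(\overline B_n)\to C^1(\overline B_n)$ be the compact linear operator from (A1), with $\rho=1/n$. Then
\[
\mathcal Tw=S\big[F(\cdot,\nabla w)\big]
\]
defines a continuous map of $C^1(\overline B_n)$ into itself, which sends bounded sets to relatively compact sets.

Suppose that $u=\sigma\mathcal Tu$ for some $\sigma\in[0,1]$. Then $u$ solves \eqref{neumann} with $\sigma F$ in place of $F$, and $u\in C^2(B_n)$ by Lemma \ref{lem:interior}. Since $\sigma F$ also satisfies \eqref{twopoint}, Lemma \ref{lem:apriori} gives
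\begin{equation}\label{bounds}
|\nabla u|\le K,\qquad |u(0)|\le n\Lambda .
\end{equation}
These bounds do not depend on $\sigma$. By Schaefer's theorem (A3), $\mathcal T$ has a fixed point $u_n$. It is a classical solution of \eqref{neumann} and satisfies \eqref{bounds}.

\smallskip
\textit{Step 2 (sending $n\to\infty$).} Put $w_n=u_n-u_n(0)$ and $\lambda_n=u_n(0)/n$. In $B_n$ we have
\[
\tfrac12\Delta w_n+F(x,\nabla w_n)=\frac{w_n}{n}+\lambda_n,\qquad
|\nabla w_n|\le K,\quad |w_n(x)|\le K|x|,\quad|\lambda_n|\le\Lambda .
\]
By Lemma \ref{lem:interior}, for each $r$ the sequence $(w_n)_{n>r+1}$ is bounded in $C^{2,1/2}(B_r)$. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence along which $w_n\to u$ in $C^2_{loc}(\R^d)$ and $\lambda_n\to\lambda$. Since $w_n/n\to0$ locally uniformly, $(u,\lambda)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
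If $M>0$, Lemma \ref{lem:twopoint} and Proposition \ref{prop:existence} give a $C^2$ solution of \eqref{pde} with $|\nabla u|\le M/\delta$. If $M=0$, then $f(\cdot,0)$ is constant by \eqref{lipM}, and we take $u=0$ and $\lambda=f(0,0)$. In both cases, It\^o's formula and \eqref{pde} give
\[
du(X^x_t)=\big(\lambda-f(X^x_t,\nabla u(X^x_t))\big)\,dt+\nabla u(X^x_t)\cdot dW_t ,
\]
so $(u,\nabla u,\lambda)$ is a Markovian solution.
\end{proof}

\begin{remark}
Proposition \ref{prop:existence} also covers the condition of \cite{LZ}. Suppose that \eqref{dissipative} holds and that $|f(x,z)-f(y,z)|\le C(1+|z|)|x-y|$ with $0<C<\delta$. Then \eqref{twopoint} holds with $K=C/(\delta-C)$.
\end{remark}

\section{Uniqueness}\label{sec:uniqueness}

Only parts (1) and (2) of Assumption \ref{assump} are used here.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Put $w=u-\bar u$, $\zeta=v-\bar v$ and $c=\lambda-\bar\lambda$. Define
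\[
\beta(x)=\frac{f(x,v(x))-f(x,\bar v(x))}{|\zeta(x)|^2}\,\zeta(x)\quad\text{if }\zeta(x)\ne0,
\]
and $\beta(x)=0$ otherwise. Since $v,\bar v$ are bounded and $f$ is Lipschitz on each $\R^d\times B_R$, the Borel function $\beta$ is bounded. Subtracting the two equations gives
\begin{equation}\label{difference}
w(X_T^x)-w(x)=cT+\int_0^T\zeta(X_s^x)\cdot\big(dW_s-\beta(X_s^x)\,ds\big).
\end{equation}

\textit{Step 1 (an energy bound).} Write $X=X^0$ and $d\Q_T=\sE\big(\int\beta(X)\cdot dW\big)_T\,d\pr$. For $t\le T$, the measures $\Q_t$ and $\Q_T$ agree on $\sF_t$. Under $\Q_T$, the process $\tilde W=W-\int\beta(X)\,ds$ is a Brownian motion on $[0,T]$, and
\[
dX_t=(b+\beta)(X_t)\,dt+d\tilde W_t .
\]
By \eqref{dissipative} and Young's inequality, there is a constant $C$ with $2x\cdot(b+\beta)(x)+d\le C-\delta|x|^2$ for all $x$. The moments of $X$ are finite because the drift has linear growth. It\^o's formula therefore shows that $m(t)=\E^{\Q_t}|X_t|^2$ satisfies $m'\le C-\delta m$. As $m(0)=0$, we get
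\begin{equation}\label{moment}
\E^{\Q_t}|X_t|^2\le C/\delta\qquad\text{for all }t\ge0 .
\end{equation}
Now apply It\^o's isometry under $\Q_T$ to \eqref{difference} with $x=0$:
\[
c^2T^2+\int_0^T\E^{\Q_t}|\zeta(X_t)|^2\,dt=\E^{\Q_T}|w(X_T)-w(0)|^2 .
\]
The right-hand side is bounded in $T$, by \eqref{moment} and the linear growth of $w$. Hence
\begin{equation}\label{small}
c=0\qquad\text{and}\qquad\inf_{t\ge0}\E^{\Q_{t+1}}|\zeta(X_{t+1})|^2=0 .
\end{equation}

\textit{Step 2 (transfer to time $1$).} By \eqref{moment}, we can choose $R$ with $\Q_t(|X_t|\le R)\ge\frac12$ for all $t$. Fix $t$, and let $\Q'$ be $\Q_{t+1}$ conditioned on the event $\{|X_t|\le R\}$. Then $\Q'\le2\Q_{t+1}$. Since the event lies in $\sF_t$, the process $W'_s=\tilde W_{t+s}-\tilde W_t$, $0\le s\le1$, is an $(\sF_{t+s})$-Brownian motion under $\Q'$. The shifted path
\[
\xi_s=X_{t+s}-(1-s)X_t,\qquad0\le s\le1,
\]
runs from $\xi_0=0$ to $\xi_1=X_{t+1}$, and it satisfies
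\[
d\xi_s=\big(b(\xi_s)+\theta_s\big)\,ds+dW'_s,\qquad
\theta_s=b(X_{t+s})-b(\xi_s)+\beta(X_{t+s})+X_t .
\]
Under $\Q'$ we have $|\theta_s|\le\Theta:=(\operatorname{Lip}(b)+1)R+\sup|\beta|$, and $\Theta$ does not depend on $t$. So $D=\sE\big(-\int\theta\cdot dW'\big)_1$ is a probability density with $\E^{\Q'}[D^2]\le e^{\Theta^2}$.

Under $D\,d\Q'$, the process $\xi$ solves the SDE with drift $b$ started at $0$. Thus $\xi_1=X_{t+1}$ has the law that $X_1$ has under $\pr$. By the Cauchy--Schwarz inequality,
\[
\big(\E^{\pr}|\zeta(X_1)|\big)^2=\big(\E^{\Q'}\big[D\,|\zeta(X_{t+1})|\big]\big)^2\le2e^{\Theta^2}\,\E^{\Q_{t+1}}|\zeta(X_{t+1})|^2 .
\]
Taking the infimum over $t$ and using \eqref{small}, we find that $\zeta(X_1)=0$ $\pr$-a.s.

\smallskip
\textit{Step 3 (conclusion).} By (A4), the law of $X^x_s$ is equivalent to Lebesgue measure for all $x$ and all $s>0$. Step 2 therefore gives $\zeta=0$ a.e., and \eqref{difference} reduces to $w(X_1^x)=w(x)$ a.s. So for each $x$, the function $w$ equals the number $w(x)$ almost everywhere. It follows that $w(x)$ does not depend on $x$.
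\end{proof}

\appendix
\section{Standard results used in the proof}

\noindent\textbf{(A1) The linear Neumann problem} \cite[Section 2.4.2]{Grisvard}. Let $B$ be a ball, $\rho>0$ and $d<p<\infty$. For each $\varphi\in L^p(B)$, the problem
\[
\rho u-\tfrac12\Delta u=\varphi\ \text{ in }B,\qquad\partial_\nu u=0\ \text{ on }\partial B
\]
has a unique solution $u=S\varphi\in W^{2,p}(B)$, and $S:L^p(B)\to W^{2,p}(B)$ is bounded. Since $W^{2,p}(B)$ embeds compactly in $C^1(\overline B)$, the operator $S$ is compact from $C(\overline B)$ to $C^1(\overline B)$, and the boundary condition holds pointwise.

\medskip
\noindent\textbf{(A2) Interior regularity for Poisson's equation} \cite[Section 2.2]{FR}. Let $0<r<R$, and let $u$ be a bounded weak solution of $\Delta u=\varphi$ in $B_R$. There is a constant $C=C(d,r,R)$ such that
\begin{align*}
\norm{u}_{C^{1,1/2}(B_r)}&\le C\big(\norm{u}_{L^\infty(B_R)}+\norm{\varphi}_{L^\infty(B_R)}\big),\\
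\norm{u}_{C^{2,1/2}(B_r)}&\le C\big(\norm{u}_{L^\infty(B_R)}+\norm{\varphi}_{C^{0,1/2}(B_R)}\big).
\end{align*}
In each line, $u$ belongs to the space on the left whenever the right-hand side is finite.

\medskip
\noindent\textbf{(A3) Schaefer's fixed point theorem} \cite[Theorem 11.3]{GT}. Let $\mathcal T$ be a continuous map of a Banach space into itself which sends bounded sets to relatively compact sets. If the set $\{u: u=\sigma\mathcal Tu\text{ for some }\sigma\in[0,1]\}$ is bounded, then $\mathcal T$ has a fixed point.

\medskip
\noindent\textbf{(A4) SDEs with Lipschitz drift} \cite[Sections 3.5, 5.2 and 5.3]{KS}. If $b$ is Lipschitz, the equation $dX_t=b(X_t)\,dt+dW_t$, $X_0=x$, has a unique strong solution, and uniqueness in law holds. By Girsanov's theorem for drifts of linear growth, the law of $X^x$ on $[0,T]$ is equivalent to that of $x+W$. In particular, for $t>0$ the law of $X_t^x$ is equivalent to Lebesgue measure.

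\end{document}
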